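\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fr}{\mathfrak{r}}

\title{Compact Bonnet pairs of almost constant mean curvature\\ and Bonnet pairs of Klein bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobenko, Hoffmann, and Sageman-Furnas found the first compact Bonnet pairs: noncongruent isometric tori with the same mean curvature. They left open whether this mean curvature can be constant.

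We construct real analytic Bonnet pairs of tori, all contained in a fixed ball, whose mean curvature is arbitrarily close to $1$ with any number of derivatives. They converge to a Bonnet pair of complete bounded cylinders of mean curvature exactly $1$. These cylinders close to tori if a single angle is a rational multiple of $\pi$. We do not decide whether this happens.

The examples come from isothermic surfaces with one family of spherical curvature lines, governed by a rhombic lattice of small nome and a free curve in the hyperbolic plane. A figure eight curve gives Bonnet pairs of Klein bottles.
\end{abstract}

\tableofcontents

\section{Introduction}

Bonnet's problem is to recover a surface in $\R^3$ from its metric and its mean curvature. Two noncongruent immersions for which these data agree are called a \emph{Bonnet pair}. Lawson and Tribuzy showed that there are no Bonnet pairs of spheres, and that a compact surface of nonconstant mean curvature has at most one partner~\cite{LT}. Forty years later Bobenko, Hoffmann, and Sageman-Furnas constructed Bonnet pairs of tori~\cite{BHS1}. Their construction rests on the classification of isothermic tori with one family of planar curvature lines~\cite{BHS2}.

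The oldest local examples behave differently. A simply connected surface of constant mean curvature that is not umbilic has a whole circle of partners, its associated family. It is not known whether this family can contain two compact surfaces. The question is raised in~\cite[Section 1.1]{BHS1} and was recently listed as open in~\cite[Remark 18]{SV}; see~\cite{ST} for restrictions on the number of closed members. The difficulty is that two surfaces impose two sets of period conditions, while the functional freedom used in~\cite{BHS1} is no longer available.

We approach this question from two sides. In Theorem~\ref{thm:cylinders} we keep the mean curvature constant and solve all period conditions except one. The result is a Bonnet pair of complete cylinders with $H\equiv 1$ and bounded images. The remaining period is a rotation through an angle $\beta$. In Theorem~\ref{thm:tori} we solve all period conditions and give up an arbitrarily small amount in the mean curvature. For every $k$ and every $\delta>0$ we obtain a real analytic Bonnet pair of tori with
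\[
\|H-1\|_{C^k}<\delta .
\]
Their diameters and principal curvatures are bounded independently of $k$ and $\delta$, and the two tori are not related by any isometry of $\R^3$, even as sets. In particular, compact Bonnet pairs can have positive mean curvature, and no pinching of the mean curvature restores uniqueness.

This falls short of answering the question for exactly constant mean curvature. An affirmative answer would follow if one of the angles $\beta$ were a rational multiple of $\pi$, and we have no way to test this.

The same formulas settle a second case completely. Theorem~\ref{thm:klein} gives real analytic Bonnet pairs of Klein bottles. To our knowledge these are the first nonorientable compact examples. By the theorem of Lawson and Tribuzy there are none on the projective plane.

We use the correspondence between Bonnet pairs and isothermic surfaces due to Bianchi~\cite{Bianchi} and Kamberov--Pedit--Pinkall~\cite{KPP}, in the form given in~\cite{BHPS}. The isothermic surfaces of Section~\ref{sec:local} are assembled from a holomorphic family of plane curves and a free function. This idea is taken from~\cite{BHS2}. Its extension from planar to spherical curvature lines is closely related to~\cite{CPS,HS} and, for constant mean curvature, to Wente's surfaces of Enneper type~\cite{Wente}. The closed planar curves of~\cite{BHS2} exist only on rhombic lattices with $\Im\tau<0.3547\ldots$. We work at the opposite end, where $\Im\tau$ is large, and our curves close only up to a small rotation. The perturbation is in the spirit of the small handles that Carberry and Schmidt attach to spectral curves~\cite{CS}.

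In this regime the free function is a curve in the hyperbolic plane. In Section~\ref{sec:global} we reduce the periods to two real numbers and identify them, to leading order, with the signed areas of two plane curves. Section~\ref{sec:cmc} finds curves that give constant mean curvature and for which the second area vanishes. Sections~\ref{sec:tori} and~\ref{sec:klein} construct the tori and the Klein bottles.

\section{Preliminaries}

\subsection{Isothermic surfaces in the light cone}

Let $E_0,\dots,E_4$ be an orthonormal basis of $\R^{4,1}$, with $E_0$ timelike. We identify $\Lambda^2\R^{4,1}$ with $\mathfrak{so}(4,1)$ by
\[
(a\wedge b)\,x=\ip{a}{x}b-\ip{b}{x}a .
\]
Lorentz transformations act on bivectors by $g(a\wedge b)=ga\wedge gb$.

\begin{definition}
A real analytic map $X(u,v)$ from $\R^2$ to the future light cone is an \emph{isothermic lift} if
\[
\ip{X_u}{X_u}=\ip{X_v}{X_v}=1,\qquad \ip{X_u}{X_v}=0,\qquad X_{uv}\in\R X .
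\]
Its \emph{retraction form} is $\eta=X\wedge(X_u\,du-X_v\,dv)$.
\end{definition}

The last condition says that $d\eta=-2X\wedge X_{uv}\,du\wedge dv$ vanishes. Let $n$ be a unit vector field orthogonal to $X,X_u,X_v$, and put
\[
\kappa=\ip{X_{uu}-X_{vv}}{n}.
\]
Adding a multiple of $X$ to $n$ does not change $\kappa$. Where $\kappa\neq0$, the vectors $X,X_u,X_v,X_{uu},X_{vv}$ span $\R^{4,1}$.

\subsection{Bonnet pairs from the retraction form}

Two immersions $f^\pm$ of an oriented surface form a Bonnet pair if they induce the same metric, have the same mean curvature, and do not differ by an isometry of $\R^3$. For a nonorientable surface we require this of the lifts to the orientation cover.

Choose a future unit timelike vector $o$ and identify $o^\perp$ with the quaternions $\H$. Write
\[
X=e^h(o+x),\qquad e^h=-\ip{X}{o},\qquad x:\R^2\to S^3\subset\H .
\]
We may take $n$ to be the unit normal of $x$ in $S^3$. Define linear maps $\pi^\pm:\Lambda^2\R^{4,1}\to\Im\H=\R^3$ by
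\[
\pi^\pm(o\wedge a)=0,\qquad \pi^+(a\wedge b)=\Im(b\bar a),\qquad \pi^-(a\wedge b)=\Im(\bar ab),\qquad a,b\in\H .
\]
Under each of them, a rotation of $o^\perp$ through an angle $\beta$ in one plane becomes a rotation of $\R^3$ through $\beta$. The map $-1$ on $o^\perp$ becomes the identity.

\begin{lemma}[\cite{Bianchi,KPP,BHPS}]\label{lem:bonnet}
Let $X$ be an isothermic lift with $\kappa\not\equiv0$ and let $d\Xi=\eta$. Then $f^\pm=\pi^\pm\Xi$ is a Bonnet pair with metric $e^{2h}(du^2+dv^2)$ and mean curvature
\begin{equation}\label{eq:H}
H=\tfrac12\,\kappa\, e^{-h}.
\end{equation}
Up to exchanging the labels, the second fundamental forms are
\begin{equation}\label{eq:II}
\II^\pm=e^{2h}\big(\ip{x_{uu}}{n}\,du^2-\ip{x_{vv}}{n}\,dv^2\big)\pm2\,du\,dv .
\end{equation}
\end{lemma}

\begin{proof}
We have $|x_u|=|x_v|=e^{-h}$ and $\ip{x_{uv}}{n}=0$. Moreover, $\eta=(o+x)\wedge\omega$ with $\omega=e^{2h}(x_u\,du-x_v\,dv)$. Hence $df^+=\omega\bar x$ and $df^-=\bar x\omega$. This gives the metric, and the unit normals are $n\bar x$ and $\bar xn$. Since $x_u\bar x_u$ and $x_v\bar x_v$ are real, the diagonal entries of $\II^\pm$ are as stated. The mixed entries are $e^{2h}\ip{x_u\bar x_v}{n\bar x}$ and $e^{2h}\ip{\bar x_vx_u}{\bar xn}$. Evaluating in the frame $1,i,j,k$ shows that they have modulus one and opposite signs. Taking the trace gives \eqref{eq:H}. Finally, $\II^+\neq\II^-$, and $\II^+\neq-\II^-$ because $H\not\equiv0$.
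\end{proof}

\section{Isothermic surfaces with one family of spherical curvature lines: local theory}\label{sec:local}

Throughout, $z=v+\ci w$ lies in a fixed strip $|w|\le w_*$ with $w_*>1$, and $\epsilon$ is a real parameter that is small in terms of $w_*$. All objects of this section depend real analytically on $\epsilon$, also at $\epsilon=0$.

\subsection{An elliptic function on a rhombic lattice}

\begin{lemma}\label{lem:rho}
There is a $2\pi$-periodic holomorphic function
\[
\rho(z)=\sin z+\tfrac{\ci\epsilon}{4}\cos2z+O(\epsilon^2)
\]
with mean zero on every horizontal line, such that
\begin{gather}
\rho(\pi-z)=\rho(z),\qquad \rho(-\bar z)=-\overline{\rho(z)},\label{eq:rhosym}\\
\rho'^2=1+\ci a\rho-b\rho^2+\ci c\rho^3 .\label{eq:cubic}
\end{gather}
Here $a,b,c$ are real and $c=\epsilon+O(\epsilon^2)$.
\end{lemma}

\begin{proof}
Put $q=-\ci\epsilon/8$ and
\[
\varrho(z)=\sum_{k\ge1}\frac{kq^{k-1}}{1-q^{2k}}\cos k\big(z-\tfrac\pi2\big).
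\]
This function has mean zero, the stated expansion, and the symmetries \eqref{eq:rhosym}. For $\epsilon\ne0$, the Fourier expansion of the Weierstrass function~\cite[23.8.1]{DLMF} shows that $-2q\varrho$ is, up to an additive constant, a translate of $\wp$ for the lattice with real period $2\pi$ and nome $q$. The lattice is rhombic because $q$ is imaginary.

It follows that $\varrho'^2-\ci\epsilon\varrho^3$ is a quadratic polynomial in $\varrho$. Its coefficients are analytic in $\epsilon$, because $1,\varrho,\varrho^2$ stay linearly independent at $\epsilon=0$. By \eqref{eq:rhosym} the linear coefficient is imaginary and the other two are real. The constant coefficient equals $1$ at $\epsilon=0$. It is even in $\epsilon$, since changing the sign of $\epsilon$ replaces $\varrho(z)$ by $-\varrho(z+\pi)$. Dividing $\varrho$ by the square root of this coefficient gives $\rho$.
\end{proof}

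\subsection{The family of plane curves}

By \eqref{eq:cubic}, the functions $\ell_\pm=(\rho'\pm1)/(2\rho)$ satisfy
\[
\ell_\pm'+\ell_\pm^2=\frac{2\rho\rho''-\rho'^2+1}{4\rho^2}=-\frac b4+\frac{\ci c}{2}\rho=:V .
\]
So the Lam\'e equation $\psi''=V\psi$ has holomorphic solutions $\psi_\pm$ with $\psi_\pm'/\psi_\pm=\ell_\pm$ and $\psi_\pm(\pi/2)=\sqrt{\rho(\pi/2)/2}$. Their quotient $\gamma=\psi_+/\psi_-$ is our family of plane curves. We have
\[
2\psi_+\psi_-=\rho,\qquad \gamma'/\gamma=1/\rho,\qquad \gamma'=1/(2\psi_-^2).
\]
Define $Y(v,w)=\sum_{k=0}^3Y_kE_k$ by
\[
Y_0=|\psi_-|^2+|\psi_+|^2,\qquad Y_1+\ci Y_2=2\psi_+\overline{\psi_-},\qquad Y_3=|\psi_-|^2-|\psi_+|^2 .
\]
For $\epsilon=0$ we have $\gamma=\tan(z/2)$ and $Y=(\cosh w,\sin v,\sinh w,\cos v)$.

Let $U$ be the plane spanned by $E_1,E_2$, and let $R_\alpha$ be the rotation through $\alpha$ in $U$. Let $J$ and $K$ be the reflections that reverse $E_3$ and $E_4$, respectively, and put $I=JK$.

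\begin{proposition}\label{prop:Y}
\begin{enumerate}
\item $Y$ lies in the light cone, $\ip{dY}{dY}=dv^2+dw^2$, and $Y_{vw}=pY$ with $p=-c\Re\rho$.
\item There is an angle $\alpha=\pi\epsilon+O(\epsilon^2)$ with
\begin{equation}\label{eq:Ysym}
Y(v+\pi,-w)=R_{\pi+\alpha/2}\,J\,Y(v,w),\qquad Y(v+2\pi,w)=R_\alpha Y(v,w).
\end{equation}
\item We have
\begin{equation}\label{eq:wronski}
Y_0\,dY_3-Y_3\,dY_0=-\Re(\bar\rho\,dz),\qquad Y_1\,dY_2-Y_2\,dY_1=\Im(\bar\rho\,dz).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
1. The map $Y=\frac1{2|\gamma'|}(1+|\gamma|^2,\,2\gamma,\,1-|\gamma|^2)$ is the light cone lift of $\gamma$ with metric $|dz|^2$. Since $\partial_v\partial_w=\ci(\partial_z^2-\partial_{\bar z}^2)$, we get $Y_{vw}=-2(\Im V)Y$.

2. From \eqref{eq:rhosym} and $\gamma(\pi/2)=1$ we find $\gamma(\pi-z)=1/\gamma(z)$ and $\gamma(-\bar z)=k\overline{\gamma(z)}$ for a constant $k$. Applying the second identity twice gives $|k|=1$. Hence
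\[
\gamma(\bar z+\pi)=-e^{\ci\alpha/2}\big/\overline{\gamma(z)}
\]
for a real $\alpha$ that vanishes at $\epsilon=0$. This is the first formula in \eqref{eq:Ysym}, and the second follows from it. Integrating over one period of the line $w=1$,
\[
\ci\alpha=\int\frac{dz}{\rho}=-\frac{\ci\epsilon}4\int\frac{\cos2z}{\sin^2z}\,dz+O(\epsilon^2)=\ci\pi\epsilon+O(\epsilon^2).
\]

3. The two left sides equal $-|\rho|^2\,d\log|\gamma|$ and $|\rho|^2\,d\arg\gamma$.
\end{proof}

Write $Y^\top=Y_0E_0+Y_3E_3$ and
\[
M(w)=\frac1{2\pi}\int_0^{2\pi}Y^\top dv,\qquad y(w)=\int_0^w\cosh^2=\tfrac12(w+\sinh w\cosh w).
\]

\begin{proposition}\label{prop:C}
For each $w$ there is a unique vector $C(w)=C_0E_0+C_3E_3$ with
\[
\ip{C(w)}{Y(v,w)}=-1\quad\text{for all }v.
\]
It satisfies $C(-w)=JC(w)$ and $C''=\chi C$ for an even function $\chi(w)$. Moreover,
\begin{equation}\label{eq:CM}
\begin{aligned}
C_0&=\frac1{\cosh w}+O(\epsilon), & C_3&=\frac{\epsilon\,y(w)}{\cosh w}+O(\epsilon^2),\\
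M_0&=\cosh w+O(\epsilon), & M_3&=\frac\epsilon2\,w\cosh w+O(\epsilon^2).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $g=|\psi_\pm|^2$ and $\ell=\ell_\pm$. Then $g_v=2g\Re\ell$ and $g_{vv}=2g(|\ell|^2+\Re V)$. Substituting $\rho'=2\rho\ell\mp1$ into \eqref{eq:cubic} gives
\[
\rho\ell^2\mp\ell=\tfrac14(\ci a-b\rho+\ci c\rho^2).
\]
The real part of the right side is $\Re\rho\,\Re V$. Therefore
\[
\Re\ell\,\Re\rho'=\Re(\rho\ell^2)+|\ell|^2\Re\rho\mp\Re\ell=(|\ell|^2+\Re V)\Re\rho ,
\]
that is, $g_v\Re\rho'=g_{vv}\Re\rho$. By analyticity, $Y^\top_v=(\Re\rho)P(w)$ for a vector $P(w)$. At $v=\pi/2$ the vectors $Y^\top$ and $P$ are independent for $\epsilon=0$, hence for small $\epsilon$. So $\ip CP=0$ and $\ip CY=-1$ at $v=\pi/2$ determine $C$, and then $\ip CY=-1$ for all $v$. Uniqueness and \eqref{eq:Ysym} give $C(-w)=JC(w)$.

Differentiating $\ip C{Y_v}=0$ with respect to $w$ gives $\ip{C'}{Y_v}=p$. The matrix of inner products of $C,C'$ with $Y^\top,Y_v^\top$ thus has determinant $-p=c\Re\rho$. By \eqref{eq:wronski} this determinant also equals $(C_0C_3'-C_3C_0')\Re\rho$. Hence
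\[
C_0C_3'-C_3C_0'=c .
\]
This proves that $C''$ is a multiple of $C$, and it gives $(C_3/C_0)'=c/C_0^2$.

Next insert $Y_0=(1+C_3Y_3)/C_0$ into \eqref{eq:wronski}:
\[
(C_0Y_3)_w-cY_3^2=-C_0^2\Im\rho .
\]
Taking the mean over $v$ gives $(C_0M_3)'=\epsilon/2+O(\epsilon^2)$. Since $C_3(0)=M_3(0)=0$ by symmetry, \eqref{eq:CM} follows.
\end{proof}

\subsection{Immersion formulas}

Give the hyperbolic plane the metric $dw^2+\cosh^2w\,dt^2$. A \emph{profile} is a real analytic immersed curve $(w(u),t(u))$, $u\in\R$, parametrized by arclength, with $|w|<w_*$ and $t(0)=0$. We write
\[
w'=\cos\theta,\qquad t'\cosh w=\sin\theta .
\]

\begin{theorem}\label{thm:local}
For a profile, let $\Phi(u)\in SO(U^\perp)$ solve
\begin{equation}\label{eq:Phi}
\Phi^{-1}\Phi'=\sin\theta\;E_4\wedge C(w),\qquad\Phi(0)=1 .
\end{equation}
Then $X(u,v)=\Phi(u)\,Y(v,w(u))$ is an isothermic lift, and
\begin{equation}\label{eq:kappa}
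X_{uv}=p\cos\theta\,X,\qquad \kappa=\theta'+\sin\theta\,\ip{C'}{Y}.
\end{equation}
\end{theorem}

\begin{proof}
Since $(E_4\wedge C)Y=E_4$, we have
\[
X_u=\Phi(\cos\theta\,Y_w+\sin\theta\,E_4),\qquad X_v=\Phi Y_v .
\]
Proposition~\ref{prop:Y} now shows that $X$ is an isothermic lift and gives $X_{uv}$. Take $n=\Phi(-\sin\theta\,Y_w+\cos\theta\,E_4)$. From $\ip{Y_{ww}}{Y_w}=\ip{Y_{vv}}{Y_w}=0$ we get $\ip{X_{vv}}{n}=0$ and $\ip{X_{uu}}{n}=\theta'-\sin\theta\,\ip{C}{Y_w}$. Finally, $\ip C{Y_w}=-\ip{C'}Y$.
\end{proof}

The $v$-curves lie on the spheres $\Phi(u)E_4$. For $\epsilon=0$ the frame $\Phi$ is the boost $B(t)=\exp(t\,E_4\wedge E_0)$, the surface is the surface of revolution of the profile, and $\kappa=\theta'+\sin\theta\tanh w$ is the geodesic curvature of the profile.

\section{Isothermic surfaces with one family of spherical curvature lines: global theory}\label{sec:global}

In the hyperboloid model a profile is $\Gamma=(Z_0,Z)\in\R\times\C$, where
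\[
Z_0=\cosh w\cosh t,\qquad Z=\sinh w+\ci\cosh w\sinh t .
\]

\begin{definition}
A profile is \emph{symmetric of length $L$} if $Z(-u)=\overline{Z(u)}$ and $Z(L/2-u)=-\overline{Z(u)}$.
\end{definition}

A symmetric profile satisfies $Z(u+L/2)=-Z(u)$, so it is closed. In this section all profiles are symmetric, and $\epsilon$ is small in terms of the profile.

\subsection{Monodromy}

\begin{lemma}\label{lem:G}
The monodromy $G=\Phi(L)$ fixes a unit timelike vector $o\in U^\perp$ close to $E_0$. It equals $\exp(-\beta\fr)$ for a small angle $\beta$, where $\fr$ is the unit bivector of $U^\perp\cap o^\perp$ close to $E_3\wedge E_4$. We have
\[
X(u+L,v)=GX(u,v),\qquad X(u,v+2\pi)=R_\alpha X(u,v).
\]
\end{lemma}

\begin{proof}
The shift $u\mapsto u+L/2$ conjugates the right side of \eqref{eq:Phi} by $I$. Therefore $G=(\Phi(L/2)I)^2$. For $\epsilon=0$ we have $\Phi(L/2)=1$, and $I$ is the half turn of $U^\perp$ about $E_0$. So for small $\epsilon$ the map $\Phi(L/2)I$ has a simple eigenvalue $1$ on $U^\perp$, with an eigenvector $o$ near $E_0$. It is a rotation about $o$ through an angle near $\pi$.
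\end{proof}

\subsection{Closing conditions}

Define
\[
\Pi=\int_0^L\sin\theta\;\Phi\big(M(w)\wedge E_4\big)\,du,\qquad D=\ip{\Pi}{\fr}.
\]
Since $\sin\theta\,du=\cosh w\,dt$, the quantities $o,\beta,D$ can be computed in any parametrization of the profile. They depend analytically on $\epsilon$ and on the parameters of any analytic family of symmetric profiles.

\begin{theorem}\label{thm:closing}
Suppose that $\alpha,\beta\notin2\pi\Z$ and $D=0$. Then $\eta$ has a primitive with
\[
\Xi(u+L,v)=G\,\Xi(u,v),\qquad \Xi(u,v+2\pi)=R_\alpha\Xi(u,v).
\]
It is bounded and depends continuously on the profile. If $\alpha,\beta\in\pi\Q$, then $X$ and $\Xi$ are doubly periodic.
\end{theorem}

\begin{proof}
The commuting rotations $R_\alpha$ and $G$ preserve the decomposition
\[
\Lambda^2\R^{4,1}=(U\wedge U^\perp)\oplus(o\wedge U^\perp)\oplus\R\,E_1\wedge E_2\oplus\R\,\fr .
\]
On the first summand $R_\alpha-1$ is invertible, and on the second $G-1$ is invertible. The corresponding components of
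\[
(R_\alpha-1)^{-1}\int_{(u,v)}^{(u,v+2\pi)}\eta\qquad\text{and}\qquad(G-1)^{-1}\int_{(u,v)}^{(u+L,v)}\eta
\]
are equivariant primitives.

The last two components of $\eta$ are closed doubly periodic forms, so we must show that their periods vanish. We have
\[
X\wedge X_v=\Phi(Y\wedge Y_v),\qquad X\wedge X_u=\Phi(\cos\theta\,Y\wedge Y_w+\sin\theta\,Y\wedge E_4).
\]
By \eqref{eq:wronski}, and because $\rho$ has mean zero,
\begin{equation}\label{eq:mean}
\text{the components of $Y\wedge Y_v$ and $Y\wedge Y_w$ in $\Lambda^2U\oplus\Lambda^2U^\perp$ have mean zero in $v$.}
\end{equation}
So the $v$-periods vanish. The $u$-periods do not depend on $v$, and we may average them over $v$. The $E_1\wedge E_2$ component gives zero and the $\fr$ component gives $D$. We normalize these two primitives to vanish at the origin. Boundedness follows because $R_\alpha$ and $G$ lie in a compact group.
\end{proof}

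\subsection{The periods as areas}

For complex numbers write $a\times b=\Im(\bar ab)$ and $a\cdot b=\Re(\bar ab)$. Let $\zeta$ be the closed plane curve with
\[
d\zeta=Z_0\,dZ-Z\,dZ_0,\qquad\zeta(u+L/2)=-\zeta(u).
\]
The signed areas of $Z$ and $\zeta$ are
\[
\cA=\frac12\oint Z\times dZ,\qquad\cD=\frac12\oint\zeta\times d\zeta .
\]

\begin{proposition}\label{prop:areas}
We have $\beta=\epsilon\cA+O(\epsilon^2)$ and $D=\frac\epsilon2\cD+O(\epsilon^2)$.
\end{proposition}

\begin{proof}
Write $\Phi=(1+\epsilon\Omega+O(\epsilon^2))B(t)$. By \eqref{eq:CM},
\[
\Omega=\Omega_4\,E_4\wedge E_3+\Omega_0\,E_0\wedge E_3+(\cdots)\,E_4\wedge E_0,\qquad d\Omega_4=y\cosh t\,dt,\quad d\Omega_0=y\sinh t\,dt .
\]
The form $d(y\cosh t\,dt)=\cosh^2w\cosh t\,dw\wedge dt$ is the area form of the $Z$-plane. Hence $\Omega_4(L)=\cA$, which gives the expansion of $\beta$.

For $\epsilon=0$ we have $\Pi=\oint\cosh^2w\,dt\;E_0\wedge E_4$, and this vanishes by symmetry. So to first order $D$ is the coefficient of $E_3\wedge E_4$ in $\Pi$. Using \eqref{eq:CM} and $\Omega E_0=-\Omega_0E_3+(\cdots)E_4$, we find
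\[
D=\epsilon\oint\Big(\frac w2\cosh t-\Omega_0\Big)\cosh^2w\,dt+O(\epsilon^2).
\]
On the other hand,
\[
d\Re\zeta=\cosh t\,dw-\sinh w\cosh w\sinh t\,dt=d(w\cosh t-2\Omega_0),\qquad d\Im\zeta=\cosh^2w\,dt .
\]
The last integral is therefore $\frac12\oint\Re\zeta\,d\Im\zeta=\frac12\cD$.
\end{proof}

\section{Bonnet pairs of constant mean curvature}\label{sec:cmc}

\subsection{Profiles in the limit $\epsilon=0$}

Put $j=Z\times Z'$. The unit normal of a profile in the hyperboloid is $\mathbf n=(-j,\,\ci\zeta')$, and
\begin{equation}\label{eq:frenet}
\Gamma''=\Gamma+\kappa\mathbf n,\qquad\mathbf n'=-\kappa\Gamma',\qquad Z_0^2=1+Z_0'^2+j^2 .
\end{equation}
For $\epsilon=0$ and $o=E_0$ we have $e^h=Z_0$. By \eqref{eq:H}, the Bonnet pair has constant mean curvature $1/\sigma>0$ exactly when
\begin{equation}\label{eq:cmc0}
\kappa=2Z_0/\sigma .
\end{equation}
These surfaces are helicoidal, compare~\cite{dCD}.

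Consider the solution of \eqref{eq:cmc0} with $Z(0)=r+\sigma/2$ and $\theta(0)=\pi/2$, where $r>\sigma/2$. By \eqref{eq:frenet}, $j'=\kappa Z_0'$ and $Z_0''=-\kappa(j-\sigma/2)$. So with $\varphi'=\kappa$ and $\varphi(0)=0$,
\[
j=\frac\sigma2+r\cos\varphi,\qquad Z_0'=-r\sin\varphi,\qquad Z_0^2=1+r^2+\frac{\sigma^2}4+\sigma r\cos\varphi .
\]
In particular,
\[
j=\frac{Z_0^2}\sigma+\mu,\qquad\sigma\mu=\frac{\sigma^2}4-1-r^2 .
\]
We call the points with $\varphi\in\pi\Z$ \emph{vertices}. By uniqueness for \eqref{eq:cmc0}, the curve is symmetric about the geodesic joining the origin to any vertex. Between consecutive vertices $\arg Z$ changes by
\[
\Delta(\sigma,r)=\frac\sigma2\int_0^\pi\frac{j\,d\varphi}{(Z_0^2-1)Z_0}.
\]
If $\Delta=-\pi/(2m)$ for an integer $m$, the profile is symmetric, with $\varphi(L/4)=m\pi$.

In that case $\zeta$ is explicit. Let $\mathcal N=\ci\zeta'$ be the complex part of $\mathbf n$. Differentiation shows that $\zeta=-\sigma\mathcal N-Z_0Z$. Using $Z\cdot\mathcal N=-Z_0j$ and $|\mathcal N|^2=1+j^2$, we obtain
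\begin{equation}\label{eq:zeta}
\zeta\times\zeta'=-\zeta\cdot\mathcal N=\sigma(1+\mu j),\qquad Z\cdot\zeta=(1+\sigma\mu)Z_0 .
\end{equation}
Therefore
\begin{equation}\label{eq:DF}
\cD=\frac\sigma2(L+2\mu\cA)=m\sigma^2F(\sigma,r),\qquad F=\int_0^\pi\frac{1+\mu j}{Z_0}\,d\varphi .
\end{equation}

\begin{lemma}\label{lem:base}
For every large integer $m$ there is a solution $(\sigma,r)$ of $F=0$, $\Delta=-\pi/(2m)$ at which $dF$ and $d\Delta$ are independent. Its profile $\Gamma^0$ is symmetric and satisfies
\[
\cD=0,\qquad\cA\ne0,\qquad 3+2\sigma\mu\neq0 .
\]
\end{lemma}

\begin{proof}
The substitution $\varphi\mapsto\pi-\varphi$ shows that $F$ and $\Delta$ extend to even analytic functions of $\sigma$ near $0$. With $S=1+r^2$ we have
\[
\frac1{Z_0}=\frac1{\sqrt S}\Big(1-\frac{\sigma r\cos\varphi}{2S}\Big)+O(\sigma^2),\qquad
\frac1{Z_0^2-1}=\frac1{r^2}\Big(1-\frac{\sigma\cos\varphi}{r}\Big)+O(\sigma^2).
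\]
Hence
\[
F=\frac{\pi(2-r^2)}{4\sqrt S}+O(\sigma^2),\qquad\Delta=-\frac{\pi\sigma^2}{8S^{3/2}}+O(\sigma^4).
\]
So $F=0$ contains a regular curve $r=\sqrt2+O(\sigma^2)$. Along it $\Delta$ tends to zero from below as $\sigma\to0$, and has nonzero derivative for small $\sigma>0$. This gives the solutions. By \eqref{eq:DF}, $\cD=0$ forces $\cA\ne0$. Finally, $3+2\sigma\mu=1-2r^2+\sigma^2/2$ is close to $-3$.
\end{proof}

From now on we fix $m$ and $\Gamma^0$, and choose $w_*$ so large that $|w|<w_*$ on $\Gamma^0$.

\subsection{Continuation to $\epsilon\neq0$}

\begin{proposition}\label{prop:cmc}
There is an analytic family of symmetric profiles $\Gamma^\epsilon$ through $\Gamma^0$ with $D=0$ such that, for small $\epsilon\ne0$, the Bonnet pair defined by $X$ and the vector $o$ of Lemma~\ref{lem:G} has constant positive mean curvature.
\end{proposition}

\begin{proof}
Consider the system
\begin{equation}\label{eq:ode}
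w'=\cos\theta,\qquad\theta''=\sin\theta\,(\chi\cos\theta-\nu),\qquad\nu'=\sin\theta\,\ip{C}{\theta'C-\sin\theta\,C'},
\end{equation}
where $C,C',\chi$ are evaluated at $w$. Put $\xi=\theta'C-\sin\theta\,C'+\nu E_4$. Using $C''=\chi C$, we compute
\[
\xi'=(\theta''-\chi\sin\theta\cos\theta)\,C+\nu'E_4,\qquad(E_4\wedge C)\xi=\nu C-\ip C\xi E_4 .
\]
So \eqref{eq:ode} says that $\Phi\xi$ is constant. By \eqref{eq:kappa},
\begin{equation}\label{eq:kxi}
\kappa=-\ip\xi Y=-\ip{\xi(0)}{X}.
\end{equation}

For $(\sigma,r)$ near the values of Lemma~\ref{lem:base}, take the initial data
\[
\sinh w(0)=r+\frac\sigma2,\qquad\theta(0)=\frac\pi2,\qquad\theta'(0)=\frac2\sigma\cosh w(0)-\tanh w(0),\qquad\nu(0)=0 .
\]
For $\epsilon=0$ this gives $\xi(0)=(2/\sigma)E_0$, so the profile is the solution of \eqref{eq:cmc0} considered above.

The functions $\chi$ and $\ip CC$ are even, and $\ip C{C'}$ is odd. Hence \eqref{eq:ode} is invariant under reversal of $u$ combined with either of the maps
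\[
(w,\theta,\nu)\mapsto(w,\pi-\theta,-\nu),\qquad(w,\theta,\nu)\mapsto(-w,-\theta,\nu).
\]
The first symmetry gives $Z(-u)=\overline{Z(u)}$. At a quarter of its length, $\Gamma^0$ crosses $w=0$ orthogonally. Let $u_1(\epsilon,\sigma,r)$ be the nearby time with $w=0$. By the second symmetry, the profile is symmetric of length $4u_1$ if
\begin{equation}\label{eq:hit}
\sin\theta(u_1)=0 .
\end{equation}

Let $\epsilon=0$. On the line $w=0$ we have $Z_0'=\sinh t\sin\theta$, and $t(u_1)\ne0$. At the $m$-th vertex, $\arg Z=m\Delta$, $(\arg Z)'\neq0$, $Z_0'=0$, and $Z_0''\ne0$. So $\sin\theta(u_1)$ is a nonvanishing multiple of $m\Delta+\pi/2$. Therefore \eqref{eq:hit} defines a regular curve in the $(\sigma,r)$-plane that persists for small $\epsilon$. On this curve $D/\epsilon$ is analytic, and for $\epsilon=0$ it equals $\frac12m\sigma^2F$. By Lemma~\ref{lem:base} it has a simple zero, which also persists. This defines $\Gamma^\epsilon$.

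The vector $\xi$ is $L$-periodic, so $G\xi(0)=\xi(0)$. Since $\cA\neq0$, the angle $\beta$ is small and nonzero for small $\epsilon\ne0$. Hence $\xi(0)=2H_0\,o$ for a constant $H_0>0$. Now \eqref{eq:H} and \eqref{eq:kxi} give $H\equiv H_0$.
\end{proof}

\begin{theorem}\label{thm:cylinders}
For every large integer $N$ there is a real analytic Bonnet pair
\[
f^\pm:\R\times(\R/2\pi N\Z)\to\R^3
\]
of complete cylinders with $H\equiv1$ and bounded images. The shift $u\mapsto u+L$ acts on each of them as a rotation through an angle $\beta$. If $\beta\in\pi\Q$, both close to tori.
\end{theorem}

\begin{proof}
Choose the small $\epsilon>0$ with $\alpha=2\pi/N$. Apply Theorem~\ref{thm:closing} and Lemma~\ref{lem:bonnet} to $\Gamma^\epsilon$, and scale by $H_0$. The metric is doubly periodic, hence complete.
\end{proof}

\begin{remark}
The three parameters $\epsilon,\sigma,r$ have been spent on closing the profile, on $D=0$, and on the rationality of $\alpha$. This leaves one number $\beta$ for each pair $(m,N)$. We know of no reason for any of these to lie in $\pi\Q$.
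\end{remark}

\section{Bonnet tori of almost constant mean curvature}\label{sec:tori}

\subsection{Varying the profile}

We want to change $\beta$ while keeping $D=0$. In the limit $\epsilon=0$ this is impossible to first order, so we go to second order.

\begin{lemma}\label{lem:fold}
There is a two parameter analytic family of symmetric normal graphs over $\Gamma^0$ in which $\cD=0$ is a regular curve, and along this curve $\cA$ has nonzero second derivative at $\Gamma^0$.
\end{lemma}

\begin{proof}
Let a dot denote a variation through symmetric profiles. Then
\[
\dot\zeta=Z_0\dot Z-Z\dot Z_0+Q,\qquad dQ=2(\dot Z_0\,dZ-\dot Z\,dZ_0),
\]
where $Q$ changes sign under the half period. The real linear map $a\mapsto Z_0a-Z(Z\cdot a)/Z_0$ has determinant one. It sends $\dot Z$ to $\dot\zeta-Q$ and $dZ$ to $d\zeta$. Also,
\[
\oint Q\times d\zeta=\oint\zeta\times dQ=2\oint\frac{Z\cdot\zeta}{Z_0}\,\dot Z\times dZ .
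\]
Hence
\[
\dot\cA=\oint\dot Z\times dZ,\qquad\dot\cD=\oint W\,\dot Z\times dZ,\qquad W=1+2\,\frac{Z\cdot\zeta}{Z_0}.
\]
On $\Gamma^0$ the function $W$ is the nonzero constant $W_0=3+2\sigma\mu$, by \eqref{eq:zeta}. So $\Gamma^0$ is a critical point of $\cD-W_0\cA$.

For a normal variation $\dot\Gamma=\phi\,\mathbf n$ of $\Gamma^0$ we have $\dot Z=\phi\mathcal N$, $\dot Z_0=-\phi j$, and $\dot Z\times dZ=-Z_0\phi\,du$. Using \eqref{eq:zeta} again,
\[
\tfrac12Z_0\dot W=\dot Z\cdot\zeta+Z\cdot\dot\zeta-(1+\sigma\mu)\dot Z_0=-\sigma\phi+Z\cdot Q .
\]
The Hessian of $\cD-W_0\cA$ in the direction $\phi$ is therefore
\begin{equation}\label{eq:hess}
2\oint\big(\sigma\phi^2-\phi\,Z\cdot Q\big)\,du .
\end{equation}

Let $\phi_1=1$ and $\phi_2=\cos(4\pi ku/L)-c_k$, with the constant $c_k$ chosen so that $\oint Z_0\phi_2\,du=0$. Both variations preserve the symmetries. As $k\to\infty$ we have $c_k\to0$. Also $Q\to0$ uniformly for $\phi=\phi_2$, because $Q'$ is $\phi$ times a fixed smooth function. So \eqref{eq:hess} tends to $\sigma L\neq0$. Fix a large $k$ and take the normal graphs of $s_1\phi_1+s_2\phi_2$. At $s=0$ we have $\partial_{s_1}\cD\ne0$ and $\partial_{s_2}\cD=0$. Thus $\cD=0$ is a regular curve tangent to $\phi_2$, and along it the second derivative of $-W_0\cA$ is \eqref{eq:hess}.
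\end{proof}

\subsection{Breaking the symmetry between the two tori}

Once $X$ and $\Xi$ are doubly periodic, every choice of the vector $o$ in Lemma~\ref{lem:bonnet} gives a pair of tori.

\begin{lemma}\label{lem:generic}
Let $X$ come from a symmetric profile with $\epsilon\ne0$ and $\kappa\not\equiv0$, and suppose that $X$ and $\Xi$ are doubly periodic. Then for a dense set of vectors $o$, no isometry of $\R^3$ maps the image of $f^+$ onto the image of $f^-$.
\end{lemma}

\begin{proof}
The image of $X$ spans $\R^{4,1}$. By \eqref{eq:H}, the mean curvature is therefore constant for at most one $o$, which we exclude. Suppose that an isometry $\iota$ maps one image onto the other. By Baire's theorem, $\iota\circ f^+=f^-\circ\tau$ on some open set, for a local isometry $\tau$ of the metric $e^{2h}|du+\ci\,dv|^2$. This metric is complete and analytic on $\R^2$, so $\tau$ extends to a global isometry~\cite[Ch.~VI, \S6]{KN}. The extension is conformal or anticonformal and $h$ is bounded, so $\tau$ is a Euclidean motion of the $(u,v)$-plane. Moreover, $\tau^*\II^-=\pm\II^+$.

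By \eqref{eq:II}, the trace free parts of $\II^\pm$ are $\Re\big((A\mp\ci)(du+\ci\,dv)^2\big)$ for a real function $A$. The Codazzi equations show that $A$ is nonconstant, as $H$ is. The motion $\tau$ acts on these coefficients by a rotation or reflection of $\C$, which must take a horizontal segment to a horizontal segment. So $\tau$ permutes the coordinate directions. It then preserves the metric of $x$ and, by \eqref{eq:II}, the second fundamental form of $x$ up to sign. Hence
\[
X\circ\tau=gX\quad\text{for some }g\in O(4,1)\text{ with }go=o .
\]
If $g=1$, then $\tau^*df^+=\pm df^+$, and so $\II^+=\pm\II^-$, which is false. Thus $g\ne1$.

It remains to show that only countably many $g$ can occur, whatever $o$ is. Each $g$ is determined by $\tau$, and by \eqref{eq:kappa} $\tau$ preserves the function $|\cos\theta\,\Re\rho|$. This function vanishes on the lines $u=0$ and $v=0$, but not identically. It is therefore not invariant under the translations in any one direction. So the motions that preserve it and permute the coordinate directions form a discrete group. Each of the countably many $g\neq1$ fixes only a proper subspace, and we choose $o$ outside all of them.
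\end{proof}

\subsection{Closing the cylinders into tori}

\begin{theorem}\label{thm:tori}
There is a constant $R$ with the following property. For every $k\in\mathbb N$ and $\delta>0$ there is a real analytic Bonnet pair of tori $f^\pm$ such that
\begin{enumerate}
\item $\|H-1\|_{C^k}<\delta$, where the norm is taken in the induced metric,
\item $|f^\pm|\le R$ and all principal curvatures are at most $R$ in absolute value,
\item no isometry of $\R^3$ maps the image of $f^+$ onto the image of $f^-$.
\end{enumerate}
These pairs can be chosen to converge, smoothly on compact subsets of $\R^2$, to a pair of Theorem~\ref{thm:cylinders}.
\end{theorem}

\begin{proof}
Let $\Gamma^{\epsilon,s}$ be the normal graph of $s_1\phi_1+s_2\phi_2$ over $\Gamma^\epsilon$, where $\phi_1,\phi_2$ are the functions of Lemma~\ref{lem:fold} rescaled to the length of $\Gamma^\epsilon$. By Proposition~\ref{prop:areas}, $D/\epsilon$ and $\beta/\epsilon$ are analytic in $(\epsilon,s)$, and for $\epsilon=0$ they equal $\cD/2$ and $\cA$. So for small $\epsilon$ the equation $D/\epsilon=0$ defines a curve $s_1=s_1(\epsilon,s_2)$. It passes through $s=0$ by Proposition~\ref{prop:cmc}. Along it $\beta/\epsilon$ has nonzero second derivative at $s=0$, by Lemma~\ref{lem:fold} and continuity in $\epsilon$.

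Fix such an $\epsilon>0$ with $\alpha=2\pi/N$. Then there are parameters $s\to0$ with $D=0$ and $\beta\in\pi\Q\setminus2\pi\Z$. For these, $X$ and $\Xi$ are doubly periodic by Theorem~\ref{thm:closing}. Form the Bonnet pair with the vector $o$ of Lemma~\ref{lem:G}. Its metric and second fundamental forms are periodic under $(L,0)$ and $(0,2\pi)$, although the periods of the tori may be much larger. As $s\to0$, these forms converge with all derivatives on a fundamental rectangle to those for $\Gamma^\epsilon$. So $H\to H_0$ in every $C^k$, uniformly on the whole torus, and the principal curvatures stay bounded. The primitives $\Xi$ converge and are uniformly bounded, by Theorem~\ref{thm:closing}. Scaling by $H_0$ proves the first two claims.

Finally, on each fixed torus the pair depends smoothly on $o$. By Lemma~\ref{lem:generic}, an arbitrarily small change of $o$ gives the third claim and preserves the first two.
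\end{proof}

\section{Bonnet pairs of Klein bottles}\label{sec:klein}

For a figure eight profile, a symmetry takes care of the $u$-periods.

\begin{theorem}\label{thm:klein}
There are real analytic Bonnet pairs of Klein bottles in $\R^3$.
\end{theorem}

\begin{proof}
For small $\lambda$ consider the immersed curve
\[
w=\sin s,\qquad t=\sin2s+\lambda s .
\]
Let $u$ be its arclength from $s=0$, and let $u=T$ correspond to $s=\pi$. The functions $w$ and $\sin\theta$ are $2T$-periodic and even about $T/2$. About $0$, the function $w$ is odd and $\sin\theta$ is even. By \eqref{eq:Phi} and $C(-w)=JC(w)$, this implies
\[
\Phi(-u)=I\Phi(u)I,\qquad\Phi(T)=\Phi(T/2)\,K\,\Phi(T/2)^{-1}K .
\]
So $\Phi(T)$ is the product of the reflections in $\Phi(T/2)E_4$ and in $E_4$. It fixes $E_0$ if
\[
\ip{\Phi(T/2)E_4}{E_0}=0 .
\]
For $\epsilon=0$ this equation reads $\sinh(\lambda\pi/2)=0$. By the implicit function theorem it has a solution $\lambda(\epsilon)$ for small $\epsilon$. Then $\Phi(T)$ commutes with $I$, so $\Phi(-T)=\Phi(T)$. Hence $\Phi$ and $X$ are $2T$-periodic in $u$.

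Choose $\epsilon$ with $\alpha=4\pi/N$ for a large odd integer $N$. By \eqref{eq:Ysym}, and since $KY=Y$,
\[
X(-u,v+N\pi)=I\,R_{\pi+N\alpha/2}\,X(u,v)=I\,R_\pi\,X(u,v).
\]
The map $IR_\pi$ fixes $E_0$ and is $-1$ on $E_0^\perp$. Take $o=E_0$ in Lemma~\ref{lem:bonnet}; we have $\kappa\not\equiv0$ because this holds for $\epsilon=0$. The forms $df^\pm=\pi^\pm\eta$ are then invariant under the glide reflection $\tau(u,v)=(-u,v+N\pi)$ and under the translation by $(2T,0)$. These two maps generate the fundamental group of a Klein bottle.

The periods of $df^\pm$ define homomorphisms from this group to $\R^3$. Its abelianization is $\Z\oplus\Z_2$, so it suffices to show that they vanish on $\tau^2$. The period of $\eta$ along $\tau^2$ is
\[
-\int_0^{2\pi N}X\wedge X_v\,dv .
\]
Its component in $U\wedge U^\perp$ vanishes because $R_\alpha$ has order $N>1$. The other components vanish by \eqref{eq:mean}. Therefore $f^+$ and $f^-$ descend to the Klein bottle.
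\end{proof}

\end{document}
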